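\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25.4mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cla}{Claim}[thm]
\newenvironment{subproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\newcommand{\p}{\text{-}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}

\title{A shorter proof of the chromatic bound for\\ ($P_5$, 4-wheel)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Char and Karthick proved that $\chi(G)\le\frac32\omega(G)$ whenever $G$ has no induced five-vertex path and no induced $4$-wheel. We give a shorter proof. Its main step is that, in such a graph $G$ (assumed connected), deleting the common neighbors of a stable set of size at least two leaves a perfect graph, provided that each vertex of the set has a neighbor on every induced five-cycle. The deleted vertices form a disjoint union of cliques, and we look for a stable set for which these cliques have size at most $\frac12\omega(G)$. The only results we quote are the Strong Perfect Graph Theorem and Gallai's bound on the order of a critical graph.
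\end{abstract}

\section{Introduction}

Graphs in this paper are finite, without loops or parallel edges. The chromatic number of a graph $G$ is $\chi(G)$, and its clique number is $\omega(G)$. If these agree on all induced subgraphs, then $G$ is \emph{perfect}. Following Gy\'arf\'as \cite{Gyarfas}, a hereditary class is \emph{$\chi$-bounded} if $\chi$ is bounded by a function of $\omega$ on the class.

We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices. A \emph{$k$-wheel} is obtained from $C_k$ by adding a vertex, the \emph{center}, adjacent to the whole cycle. A graph is \emph{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$. Gy\'arf\'as \cite{Gyarfas} proved that $P_5$-free graphs are $\chi$-bounded. Choudum, Karthick and Shalu \cite{CKS2007} obtained $\chi\le\lceil\frac54\omega\rceil$ for ($P_5$,\,$C_4$)-free graphs, and $\chi\le5\lceil\frac54\omega\rceil$ for ($P_5$,\,$4$-wheel)-free graphs. Char and Karthick \cite{CK} lowered the second bound to $\frac32\omega$, and gave examples with $\chi\ge\frac{10}{7}\omega$. Wu \cite{Wu} has since shown, using their upper bound, that $\lfloor\frac32\omega\rfloor$ is the exact answer. We give a new proof of the upper bound, and include Wu's examples.

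\begin{thm}[\cite{CK,Wu}]\label{thm:main}
Every ($P_5$,\,$4$-wheel)-free graph $G$ has $\chi(G)\le\frac32\omega(G)$. For each $k\ge2$ there is a ($P_5$,\,$4$-wheel)-free graph $H_k$ with $\omega(H_k)=k$ and $\chi(H_k)=\lfloor\frac32k\rfloor$. In particular, $\chi(H_k)\ge\frac{10}{7}\omega(H_k)$ for all even $k$.
\end{thm}

The proof in \cite{CK}, the only earlier one we know, rests on a structure theorem, which we neither use nor reprove. The two arguments compare as follows.
\begin{itemize}\itemsep=0pt
\item Most of \cite{CK} is a case analysis of the graphs that have an induced $C_5$ and no induced $5$-wheel. We replace it, and the description of the graphs containing the complement of $C_7$, by two lemmas on common neighbors and two extremal choices.
\item We do not need the theorem of Chudnovsky and Ovetsky \cite{CO} on coloring quasi-line graphs, or the structural results of \cite{CKS2008} on graphs with no stable set of size three. For those graphs we count vertices. (The bound for that subclass is also stated by Dhurandhar \cite{Dhurandhar}.)
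\item For graphs with an induced $5$-wheel we follow the method of \cite{CK}, with a shorter proof given in full.
\end{itemize}
The classification of vertices by their neighbors on a five-cycle is standard; see \cite{CK,Xia}. Splitting a graph into a perfect part and a part of smaller clique number is the idea behind Ho\`ang's perfect divisibility \cite{Hoang,CS}.

A \emph{minimal counterexample} is a ($P_5$,\,$4$-wheel)-free graph that violates $\chi\le\frac32\omega$, while all its proper induced subgraphs satisfy it. Such a graph is \emph{vertex-critical}: deleting any vertex lowers $\chi$. So it is connected and has no \emph{clique cutset}, that is, no clique whose deletion disconnects it. Its complement is connected too, because $\chi$ and $\omega$ are both additive under joins. We write $C_5\cup K_1$ for a five-cycle together with an isolated vertex, and $3K_1$ for three isolated vertices.

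\begin{thm}\label{thm:struc}
If $G$ is a minimal counterexample, then:
\begin{enumerate}[label=(\arabic*)]\itemsep=0pt
\item $G$ has no induced $5$-wheel;
\item $G$ has no induced $C_5\cup K_1$;
\item $G$ has no induced $3K_1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:struc}]
Suppose that a minimal counterexample $G$ exists. It is $3K_1$-free, so $|V(G)|\le3\omega(G)-1$ by Lemma~\ref{lem:count} below. Gallai's theorem (Theorem~\ref{thm:gallai}) gives $|V(G)|\ge2\chi(G)-1$. Hence $\chi(G)\le\frac32\omega(G)$, a contradiction.

The graphs $H_k$ are the complements of the Andr\'asfai graphs, as in \cite{Wu}. The vertex set is $\mathbb Z_{3k-1}$, and two vertices are adjacent if their cyclic distance is at most $k-1$. The vertex $0$ and its neighbors form the set $\{-(k-1),\dots,k-1\}$. Two of these are adjacent exactly when they differ by at most $k-1$ as integers, so they induce an interval graph with clique number $k$. By symmetry, $H_k$ has no induced $4$-wheel and $\omega(H_k)=k$. A stable set of size three would require at least $3k$ vertices. So $H_k$ is $P_5$-free and $\chi(H_k)\ge\lceil\frac12(3k-1)\rceil=\lfloor\frac32k\rfloor$. Equality follows from the upper bound.
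\end{proof}

Section~\ref{sec:prel} collects notation and elementary facts. Section~\ref{sec:common} contains the two lemmas on common neighbors, and Section~\ref{sec:struc} proves Theorem~\ref{thm:struc}.

\section{Preliminaries}\label{sec:prel}

We identify a set of vertices with the subgraph it induces. The notation $a\p b\p\cdots\p c$ always refers to an induced path, or to an induced cycle if its ends coincide. The complement of $G$ is $G^c$. The set of neighbors of a vertex $v$ is $N(v)$, and $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside $X$ is \emph{mixed} on $X$ if it is neither complete nor anticomplete to $X$. A vertex that is mixed on a connected set is mixed on one of its edges.

Let $N^*(S)$ be the set of vertices complete to $S$, and write $N^*(x,y)$ for $N^*(\{x,y\})$. A vertex is \emph{remote} if it has no neighbor in some induced $C_5$. We quote two theorems.

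\begin{thm}[Strong Perfect Graph Theorem \cite{spgt}]\label{thm:spgt}
A graph with no induced $C_n$ and no induced $C_n^c$, for any odd $n\ge5$, is perfect.
\end{thm}

\begin{thm}[Gallai \cite{Gallai}; see also \cite{Stehlik}]\label{thm:gallai}
A vertex-critical graph $G$ with connected complement has at least $2\chi(G)-1$ vertices.
\end{thm}

From now on, $G$ is ($P_5$,\,$4$-wheel)-free. The first observation below restates the absence of a $4$-wheel. If any of the others failed, there would be an induced $P_5$.

\begin{enumerate}[label=(O\arabic*)]\itemsep=0pt
\item\label{O1} If $x,y$ are nonadjacent, then $N^*(x,y)$ is $P_3$-free, that is, its components are cliques. So the same holds for $N^*(S)$, for every stable set $S$ with $|S|\ge2$.
\item\label{O2} Let $x\p t\p y$ be a path, and let $a,b$ be nonadjacent to $t$. If $a\in N(x)\sm N(y)$ and $b\in N(y)\sm N(x)$, then $a$ and $b$ are adjacent.
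\item\label{O3} No vertex is mixed on each of two anticomplete connected sets.
\item\label{O4} A vertex with a neighbor in an induced $C_5$ has two nonadjacent neighbors in it.
\end{enumerate}

\begin{lemma}\label{lem:count}
If $G$ is nonempty and $3K_1$-free, then $|V(G)|\le3\omega(G)-1$.
\end{lemma}
\begin{proof}
We may assume that there are nonadjacent vertices $u,v$. The nonneighbors of $v$ form a clique $U$ containing $u$, and the nonneighbors of $u$ form a clique $U'$ containing $v$. The remaining vertices form $N^*(u,v)$. By \ref{O1}, this set is the union of two anticomplete cliques $P$ and $Q$, possibly empty. As there is no $3K_1$, each vertex of $U\cup U'$ is complete to $P$ or to $Q$. Consider the six cliques
\[
U,\qquad U',\qquad R\cup(K\cap N^*(R))\quad\text{for }R\in\{P,Q\}\text{ and }K\in\{U,U'\}.
\]
Every vertex is in at least two of them, and $u$ and $v$ are in three. So $2|V(G)|+2\le6\omega(G)$.
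\end{proof}

\begin{lemma}\label{lem:far}
Let $D$ induce a $C_5$ or a $C_7^c$, let $L$ be a component of $G-(D\cup N(D))$, and let $s\in N(L)$. Then the nonneighbors of $s$ in $D$ form a stable set, $D$ is a $C_5$, and $s$ is complete to $D$ or to $L$.
\end{lemma}
\begin{proof}
Note that $s\in N(D)$. Let $t\in L$ be a neighbor of $s$. In $C_5$ and in $C_7^c$, every proper subset with at least two vertices has a vertex mixed on it. So if a component of $D\sm N(s)$ has an edge, then some $a\in D\cap N(s)$ is mixed on an edge $bb'$ of that component. This gives $t\p s\p a\p b\p b'$, a contradiction. Thus $D\sm N(s)$ is stable. Deleting a stable set from $C_7^c$ leaves an induced $C_4$, which would form a $4$-wheel with $s$. So $D$ is a $C_5$. The last assertion follows from \ref{O3}.
\end{proof}

\section{Common neighbors of a stable set}\label{sec:common}

\begin{lemma}\label{lem:perfect}
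Let $G$ be connected, and let $S$ be a stable set with $|S|\ge2$ that contains no remote vertex. Then $G-N^*(S)$ is perfect.
\end{lemma}
\begin{proof}
Let $F:=G-N^*(S)$, so $S\subseteq V(F)$. For $n\ge7$ the graph $C_n$ contains an induced $P_5$, and for $n\ge9$ the graph $C_n^c$ contains an induced $4$-wheel. By Theorem~\ref{thm:spgt}, it suffices to exclude $C_5$ and $C_7^c$ from $F$.

Suppose first that $F$ has an induced cycle $D=v_1\p\cdots\p v_5\p v_1$. Take a minimal set $S'\subseteq S$ such that no vertex of $D$ is complete to $S'$. By \ref{O4}, each vertex of $S$ has two nonadjacent neighbors in $D$; in particular $|S'|\ge2$. If $S'=\{s,s'\}$, we may assume that $s$ is adjacent to $v_2,v_5$, and then that $s'$ is adjacent to $v_1,v_3$. This gives $s\p v_5\p v_1\p s'\p v_3$. So $S'$ has three distinct vertices $s_1,s_2,s_3$. By minimality there are $d_1,d_2,d_3\in D$ such that $d_i$ is adjacent to $s_j$ exactly when $i\ne j$. Now $d_1d_2$ is an edge, since otherwise $s_2\p d_1\p s_3\p d_2\p s_1$ is a $P_5$. By symmetry $\{d_1,d_2,d_3\}$ is a triangle in $D$, which is impossible.

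So $F$ is ($P_5$,\,$C_5$)-free. Therefore, in $F$, a vertex adjacent to neither middle vertex of an induced $P_4$ is adjacent to neither end. Suppose that $u_1,\dots,u_7$ induce a $C_7^c$ in $F$, with nonedges $u_iu_{i+1}$ (indices modulo $7$). For $s\in S$, let $I(s):=\{i: u_i\notin N(s)\}$. These sets cover $\mathbb Z_7$. By Lemma~\ref{lem:far} and connectivity, none of them is all of $\mathbb Z_7$. The paths $u_{i+2}\p u_i\p u_{i+3}\p u_{i+1}$ and $u_i\p u_{i+2}\p s\p u_{i+1}$ give, respectively, the following rules and their mirror images, for $s,s'\in S$.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item If $i,i+3\in I(s)$, then $i+1,i+2\in I(s)$.
\item If $I(s)$ contains $i$ but neither $i+1$ nor $i+2$, and $i+2\in I(s')$, then $i\in I(s')$.
\end{enumerate}
By (a), each $I(s)$ consists of four consecutive indices or lies within three consecutive indices. If $I(s)=\{1,2,3,4\}$, take $s'$ with $6\in I(s')$. Then $1,4,6\in I(s')$ by (b), which is impossible. So every $I(s)$ lies within three consecutive indices. By (b), one of these sets contains two indices that differ by two, say $\{1,3\}\subseteq I(s)\subseteq\{1,2,3\}$. Take $s',s''$ with $5\in I(s')$ and $6\in I(s'')$. By (b), $3\in I(s')$ and $1\in I(s'')$. Thus $1,2\notin I(s')$, and (b) applied to $s',s''$ gives $3\in I(s'')$. But $6,1,3$ do not lie within three consecutive indices.
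\end{proof}

The next lemma will supply pairs of vertices whose common neighbors contain no large clique.

\begin{lemma}\label{lem:pair}
Let $Q,Q'$ be anticomplete cliques. Let $W$ be a set complete to $Q\cup Q'$, such that every vertex mixed on $Q'$ has a nonneighbor in $W$. Suppose that some vertex $w$ is anticomplete to $W$, is mixed on $Q$, and has a neighbor in $Q'$. Then there are $x\in Q$ and $x'\in Q'$ such that $N^*(x,x')$ is complete to $Q'$.
\end{lemma}
\begin{proof}
Let $D$ be the set of vertices that are mixed on $Q'$ and have a neighbor in $Q$. By \ref{O3}, $D$ is complete to $Q$ and $w$ is complete to $Q'$. Choose $x\in Q\sm N(w)$ and $y\in Q\cap N(w)$. Every $d\in D$ is adjacent to $w$: otherwise, for nonneighbors $u\in W$ and $b\in Q'$ of $d$, we get $d\p x\p u\p b\p w$.

Suppose that $d,d'\in D$ and $b,b'\in Q'$ satisfy $b\in N(d)\sm N(d')$ and $b'\in N(d')\sm N(d)$. If $d,d'$ are adjacent, then $d\p b\p b'\p d'\p d$ and $w$ form a $4$-wheel. If they are not, then the path $x\p y\p w$ in $N^*(d,d')$ contradicts \ref{O1}. So the sets $N(d)\cap Q'$, for $d\in D$, form a chain of proper subsets of $Q'$. Hence some $x'\in Q'$ has no neighbor in $D$. Then $N^*(x,x')$ is disjoint from $D$, and so it is complete to $Q'$.
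\end{proof}

\section{Structure of a minimal counterexample}\label{sec:struc}

Throughout this section, $G$ is a minimal counterexample and $\omega:=\omega(G)$. The three parts of Theorem~\ref{thm:struc} are Theorems~\ref{thm:wheel}, \ref{thm:remote} and~\ref{thm:triad}. Call a clique \emph{heavy} if it has more than $\omega/2$ vertices.

\begin{lemma}\label{lem:heavy}
Let $S$ be a stable set with $|S|\ge2$ that contains no remote vertex. Then some component of $N^*(S)$ is a heavy clique. Consequently, $N^*(S)$ is not complete to any heavy clique.
\end{lemma}
\begin{proof}
The components of $N^*(S)$ are cliques by \ref{O1}. If none is heavy, then $N^*(S)$ can be colored with $\lfloor\omega/2\rfloor$ colors. By Lemma~\ref{lem:perfect}, $\omega$ further colors suffice for the rest of $G$, a contradiction. The second assertion holds because two heavy cliques cannot be complete to each other.
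\end{proof}

\subsection{Excluding an induced $5$-wheel}

\begin{thm}\label{thm:wheel}
$G$ has no induced $5$-wheel.
\end{thm}
\begin{proof}
Suppose that $C=v_1\p\cdots\p v_5\p v_1$ and $z$ form a $5$-wheel; indices are modulo $5$. As in \cite{CK}, we find three stable sets whose union meets every maximal clique, and contains at least two vertices of every maximum clique. Deleting them lowers the clique number by at least two. So $\chi(G)\le3+\frac32(\omega-2)=\frac32\omega$, a contradiction.

By \ref{O4}, the following sets partition $V(G)$:
\begin{itemize}\itemsep=0pt
\item $A_i$: the vertices adjacent to $v_{i-1},v_{i+1}$ and to neither of $v_{i-2},v_{i+2}$;
\item $X_i$: the vertices whose neighbors in $C$ are exactly $v_i,v_{i-2},v_{i+2}$;
\item $Y_i$: the vertices whose neighbors in $C$ are all but $v_i$;
\item $Z$: the vertices complete to $C$;\qquad $T$: the vertices anticomplete to $C$.
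\end{itemize}
Put $A:=\bigcup A_i$ and $X:=\bigcup X_i$. Let $B_i$ consist of $v_i$ and its neighbors in $A_i$.

By \ref{O1}, $A_i$ and $X_i$ are $P_3$-free. Applied to $N^*(v_{i-1},v_{i+1})$, it also shows that $B_i\cup Z$ is a clique, anticomplete to $(A_i\sm B_i)\cup X_{i-1}\cup X_{i+1}\cup Y_i$. Hence $Y_i=\es$, since for $y\in Y_i$ the set $N^*(y,z)$ would contain $v_{i+1}\p v_{i+2}\p v_{i+3}$.

\begin{cla}\label{cl:AX}
$A_i$ is complete to $A_{i\pm1}$ and anticomplete to $A_{i\pm2}$. The set $X_i$ is complete to $A_i\cup B_{i\pm2}\cup X_{i\pm1}$, and anticomplete to the rest of $A$ and to $X_{i\pm2}$.
\end{cla}
\begin{subproof}
Let $a\in A_1$ and $x\in X_1$. Each row gives the $P_5$ that arises if the stated relation fails.
\begin{center}
\begin{tabular}{lll}
$u\in A_2$ & is adjacent to $a$ & $a\p v_5\p v_4\p v_3\p u$\\
$u\in A_3\sm B_3$ & is nonadjacent to $a$, if $a\in B_1$ & $v_1\p a\p u\p v_4\p v_3$\\
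$u\in A_3\sm B_3$ & is nonadjacent to $a$, if $a\notin B_1$ & $v_1\p z\p v_4\p u\p a$\\
$u\in A_1\cup X_2$ & is adjacent to $x$ & $v_5\p u\p v_2\p v_3\p x$\\
$u\in B_3$ & is adjacent to $x$ & $u\p v_3\p x\p v_1\p v_5$\\
$u\in(A_2\sm B_2)\cup(A_4\sm B_4)\cup X_3$ & is nonadjacent to $x$ & $u\p x\p v_4\p z\p v_2$
\end{tabular}
\end{center}
Finally, an edge between $B_1$ and $B_3$ would form a $4$-wheel with $v_4,v_5,z$. The remaining cases are symmetric to these or were noted before the claim.
\end{subproof}

\begin{cla}\label{cl:T}
Each component $L$ of $T$ is a clique, is complete to $Z$, is anticomplete to $A$, and has a neighbor in $X$. Each component of $X_i$ is complete or anticomplete to $L$. If $L$ has a neighbor in $X_i$, then $L$ is complete to $X_{i\pm2}$.
\end{cla}
\begin{subproof}
By Lemma~\ref{lem:far}, $N(L)\subseteq X\cup Z$, and $N(L)\cap X$ is complete to $L$. Since $N(L)$ is not a clique cutset, it meets $X$. Let $x\in N(L)\cap X$, say $x\in X_1$, and let $t\in L$. Then $t$ is adjacent to every $z'\in Z$, since otherwise we get $t\p x\p v_4\p z'\p v_2$. So $L\subseteq N^*(x,z)$ is a clique by \ref{O1}. Also $t$ is adjacent to every neighbor $x'$ of $x$ in $X_1$, and to every $y\in X_3$, since otherwise we get $x'\p x\p t\p z\p v_2$ or $t\p x\p v_4\p v_5\p y$. The case of $X_4$ is symmetric.
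\end{subproof}

Call the components of the sets $A_i$, $X_i$, $Z$ and $T$ \emph{cells}. We write $A_i^*$, $X_i^*$ and $L$ for cells of $A_i$, $X_i$ and $T$. Cells are cliques, and any two are complete or anticomplete to each other. So a maximal clique is a union of cells, and by the two claims it has one of these types:
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item it contains some $A_i^*\cup A_{i+1}^*$;
\item it equals some $X_i^*\cup A_i^*$;
\item it equals some $X_i^*\cup X_{i+1}^*\cup B_{i-2}$ or some $X_i^*\cup X_{i+1}^*\cup L$;
\item it equals some $L\cup Z$ or some $L\cup X_i^*$.
\end{enumerate}

Let $J$ be the set of indices $i$ for which some $X_i^*\cup A_i^*$ is a maximum clique. If $i,i+1\in J$, then the corresponding cliques $A_i^*\cup A_{i+1}^*$ and $X_i^*\cup X_{i+1}^*\cup B_{i-2}$ have more than $2\omega$ vertices in total, which is impossible. So we can label $C$ with $J\subseteq\{1,4\}$. Subject to this, choose the labeling so that $X_2$ or $X_3$ is empty, if possible.

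Let $R_U$ consist of one vertex from each cell of $U$, and define the stable sets
\[
S_1:=R_{A_5}\cup R_{X_1}\cup R_{X_4},\qquad S_2:=R_{A_2}\cup R_{A_4}\cup R_T,\qquad S_3:=R_{A_1}\cup R_{A_3}.
\]
Their union meets every maximal clique. It contains two vertices of every maximum clique, except possibly those of type (iii) that meet both $X_2$ and $X_3$, and those of type (iv). We enlarge $S_3$ to handle these.

\smallskip
\noindent{\bf Case 1.} {\it No set $X_2^*\cup X_3^*\cup B_5$ is a maximum clique.}

Each remaining maximum clique $K$ contains a cell $L$ of $T$, and $|L|\ge2$. Indeed, in type (iii) we have $|L|>|B_5|$, and in type (iv) the set $K\sm L$ is complete to an edge of $C$. So we add to $S_3$ a second vertex from each cell of $T$ that has one.

\smallskip
\noindent{\bf Case 2.} {\it Some $X_2^*\cup X_3^*\cup B_5$ is a maximum clique.}

Here $X_1\ne\es$, since otherwise the relabeling $i\mapsto i+2$ would keep $J\subseteq\{1,4\}$ and make $X_3$ empty. Symmetrically, $X_4\ne\es$. As $X_3,X_1,X_4,X_2$ are all nonempty, repeated use of Claim~\ref{cl:T} shows that $T$ is complete to $X$. Comparing with the given maximum clique, we get $|L|\le|B_5|$ for every cell $L$ of $T$. Hence no clique of type (iv) is maximum: $L\cup Z$ is smaller than $B_5\cup B_1\cup Z$; the clique $L\cup X_5^*$ is no larger than $B_5\cup X_5^*$, and $5\notin J$; and $L\cup X_i^*$ is not maximal for $i\ne5$. So we add $R_{X_2}$ to $S_3$.

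\smallskip
In both cases $S_3$ stays stable, and the three sets are as required.
\end{proof}

\subsection{Excluding an induced $C_5\cup K_1$}

\begin{thm}\label{thm:remote}
$G$ has no remote vertex.
\end{thm}
\begin{proof}
Suppose that $t$ has no neighbor in the induced cycle $C=v_1\p\cdots\p v_5\p v_1$. Let $T$ be the component of $G-(C\cup N(C))$ containing $t$, and let $M:=V(G)\sm(T\cup N(T))$. Thus $C\subseteq M$. By Theorem~\ref{thm:wheel} no vertex is complete to $C$, so $N(T)$ is complete to $T$ by Lemma~\ref{lem:far}. That lemma also gives each vertex of $N(T)$ at least three neighbors in $C$. So any two vertices of $N(T)$ have a common neighbor in $C$. Since $N(T)$ is not a clique cutset, it has two nonadjacent vertices, and hence $T$ is a clique by \ref{O1}.

\begin{cla}\label{cl:cluster}
The components of $N(T)$ are cliques.
\end{cla}
\begin{subproof}
Suppose that $x\p y\p x'$ is a path in $N(T)$. Take $a\in C\cap N^*(x,y)$ and $a'\in C\cap N^*(x',y)$. Because of the paths $t\p y\p a$ and $t\p y\p a'$, neither $a$ nor $a'$ lies in $N^*(x,x')$, by \ref{O1}. So $aa'$ is an edge by \ref{O2}, and $t\p x\p a\p a'\p x'\p t$ forms a $5$-wheel with $y$.
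\end{subproof}

Call two vertices of $N(T)$ \emph{incomparable} if they are nonadjacent and each has a neighbor in $M$ that is not adjacent to the other.

\begin{cla}\label{cl:three}
No three vertices of $N(T)$ are pairwise incomparable.
\end{cla}
\begin{subproof}
Suppose that $y_1,y_2,y_3$ are. Take $b_1,b_2\in M\sm N(y_3)$ with $b_i$ adjacent to $y_i$. One of $b_1,b_2$ is adjacent to both $y_1$ and $y_2$; otherwise $b_1b_2$ is an edge by \ref{O2}, and we get $y_3\p t\p y_1\p b_1\p b_2$. By symmetry, there are $a_1,a_2,a_3\in M$ such that $a_i$ is adjacent to $y_j$ exactly when $i\ne j$. By \ref{O2}, any such three vertices form a triangle, so they cannot all lie in $C$. But each $y_i$ has a nonneighbor in $C$. Hence two of the $y_i$ have a common nonneighbor in $C$, say $v_2\notin N(y_1)\cup N(y_2)$.

By \ref{O4}, $v_2$ has no neighbor in the cycle $t\p y_1\p a_2\p a_1\p y_2\p t$. Let $w\in\{v_1,v_3\}$. Lemma~\ref{lem:far}, applied to $C$ and then to this cycle, shows that $w$ is adjacent to $y_1$ and $y_2$, and to one of $a_1,a_2$, say $a_1$. Suppose that $w$ is not adjacent to $a_2$. Then $w$ is adjacent to $y_3$, by \ref{O2} applied to $y_2\p t\p y_3$. Also $w$ is not adjacent to $a_3$, since otherwise $a_2\p a_3\p w$ is a path in $N^*(y_1,a_1)$. Now $a_3\p a_2\p y_3\p w\p y_2\p a_3$ forms a $5$-wheel with $a_1$, a contradiction. So $v_1$ and $v_3$ are both complete to the path $y_1\p a_2\p a_1$, contrary to \ref{O1}.
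\end{subproof}

\begin{cla}\label{cl:two}
Two components of $N(T)$ are heavy. In particular, $T$ is not heavy.
\end{cla}
\begin{subproof}
Let $k:=\lfloor\frac32\omega\rfloor$. List the vertices of $N(T)$ in nonincreasing order of their number of neighbors in $M$. Among the colorings of $G-T$ with colors $1,\dots,k$, choose one whose sequence of colors along the list is lexicographically least. The colors on $N(T)$ are then $1,\dots,r$ for some $r$, and they first appear in this order. Let $y_i$ be the first listed vertex of color $i$, and let $Q_i$ be the component of $N(T)$ containing it. The coloring does not extend to $T$, so
\[
r>k-|T|,\qquad\text{while}\qquad |Q_i|\le\omega-|T|\quad\text{for all }i.
\]

If $i<j$ and color $i$ is absent from $Q_j$, then $y_i$ and $y_j$ are incomparable. Indeed, they lie in different components. If every neighbor of $y_j$ in $M$ were adjacent to $y_i$, we could recolor $y_j$ with $i$, contrary to our choice. So $y_j$ has a neighbor in $M$ that is not adjacent to $y_i$. Since $y_i$ has at least as many neighbors in $M$ as $y_j$, the reverse holds too.

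As $|Q_r|<r$, there is a largest color $j<r$ absent from $Q_r$. If a color $i\le r$ were absent from $Q_j\cup Q_r$, then $i<j$, and $y_i,y_j,y_r$ would contradict Claim~\ref{cl:three}. So $|Q_j|+|Q_r|\ge r$. Each of these two cliques therefore has more than $(k-|T|)-(\omega-|T|)=\lfloor\omega/2\rfloor$ vertices.
\end{subproof}

Let $Q,Q'$ be two heavy components of $N(T)$. We show that neither contains a remote vertex. Suppose that $x\in Q$ is remote. Everything above applies to $x$ in place of $t$, and gives a clique $T_x$ containing $x$. As $T_x$ is not heavy, there is some $y\in Q\sm T_x$. Let $c\in C$ be a common neighbor of $x$ and $y$. The neighbors $t,c$ of $x$ are nonadjacent, and $T_x$ is a clique complete to $N(T_x)$, so neither $t$ nor $c$ is in $T_x$. Thus $t\p y\p c$ is a path in $N(T_x)$, contrary to Claim~\ref{cl:cluster}.

If no vertex mixed on $Q$ has a neighbor in $Q'$, then $N^*(x,x')$ is complete to $Q$ for all $x\in Q$ and $x'\in Q'$. Otherwise Lemma~\ref{lem:pair} applies with $W=\{t\}$, since every vertex mixed on $Q$ or on $Q'$ lies in $M$. Either outcome contradicts Lemma~\ref{lem:heavy}.
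\end{proof}

\subsection{Excluding an induced $3K_1$}

\begin{thm}\label{thm:triad}
$G$ has no stable set of size three.
\end{thm}
\begin{proof}
Suppose that it has one. By Theorem~\ref{thm:remote}, Lemma~\ref{lem:heavy} applies to every stable set with at least two vertices. Choose a maximum stable set $S$ and a heavy component $P$ of $N^*(S)$ so that $|P|$ is as small as possible.

Some vertex $w$ is mixed on $P$. Otherwise, take $x\in P$ and a nonneighbor $y$ of $x$, which exists since $G^c$ is connected; then $N^*(x,y)$ is complete to $P$, contrary to Lemma~\ref{lem:heavy}. A vertex mixed on $P$ is not in $S$, and it has at most one neighbor in $S$ by \ref{O1}. So $w$ has exactly one neighbor $s\in S$. Put $W:=S\sm\{s\}$. Then $|W|\ge2$, and $S':=W\cup\{w\}$ is again a maximum stable set. Let $P'$ be a heavy component of $N^*(S')$.

Both $P$ and $P'$ lie in $N^*(W)$, whose components are cliques. Suppose that they lie in the same component $K$. Then $P=K\cap N(s)$ and $P'=K\cap N(w)$. As $w$ is mixed on $P$, there are $q\in P\cap P'$ and $p\in P\sm P'$. As $|P'|\ge|P|$, there is also $p'\in P'\sm P$. But then $s\p p\p p'\p w\p s$ forms a $4$-wheel with $q$.

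So $P$ and $P'$ are anticomplete. A vertex mixed on $P'$ has at most one neighbor in $S'$, and hence has a nonneighbor in $W$. Thus Lemma~\ref{lem:pair} applies to $P$, $P'$, $W$ and $w$. It gives nonadjacent vertices $x,x'$ such that $N^*(x,x')$ is complete to the heavy clique $P'$. This contradicts Lemma~\ref{lem:heavy}, and completes the proof of Theorem~\ref{thm:struc}.
\end{proof}

\end{document}
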